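# A short self-contained proof of Bourgain's bound for the Schrödinger maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain proved that $e^{it\Delta}f\to f$ almost everywhere when $f\in H^s(\mathbb R^n)$ and $s>\frac12-\frac1{4n}$. We give a short proof that assumes only basic Fourier analysis and the Loomis–Whitney inequality. It uses no wave packets, dyadic pigeonholing, fractal sets or time localization. We also give a short proof of the sharp necessary condition, which contains the second theorem of Bourgain's paper.

## 1. Introduction

Write
$$e^{it\Delta}f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\hat f(\xi)\,d\xi .$$
The following is the main theorem of [B1], stated with its maximal estimate.

**Theorem 1.** *Let $n\ge1$ and $s>\frac12-\frac1{4n}$. For every $f\in H^s(\mathbb R^n)$,*
$$\Big\|\sup_{t\in\mathbb R}|e^{it\Delta}f|\Big\|_{L^2(B(0,1))}\le C_{n,s}\|f\|_{H^s},$$
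*and $e^{it\Delta}f\to f$ almost everywhere as $t\to0$.*

### Known results

For $n=1$ the exact condition is $s\ge\frac14$ (Carleson [C], Dahlberg–Kenig [DK]). Sjölin [S] and Vega [V] proved convergence for $s>\frac12$ in all dimensions, and Lee [L] for $s>\frac38$ when $n=2$.

After [B1], Du, Guth, Li and Zhang [DGLZ] obtained $s>\frac{n+1}{2(n+2)}$. The range $s>\frac n{2(n+1)}$ is due to Du–Guth–Li [DGL] for $n=2$ and to Du–Zhang [DZ] in general. Bourgain [B3] showed that $s\ge\frac n{2(n+1)}$ is necessary, and Lucà and Rogers [LR] gave another example. Convergence at the endpoint is announced in the recent preprints [O].

The proofs of Theorem 1 in all dimensions that I know of rest on substantial earlier theorems.

* Bourgain uses the multilinear restriction theorem [BCT], a higher-dimensional form of the iterated pointwise decomposition of Bourgain–Guth [BG], and Lee's time localization lemma.
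* The proof in [DGLZ] uses refined Strichartz estimates. These come from Bourgain–Demeter decoupling [BD] by way of wave packets and pigeonholing.
* Du and Zhang use both [BCT] and [BD], followed by an induction over fractal sets with several rounds of pigeonholing. Hickman [H] gives a full exposition. Kim [K] recently reproved and sharpened their estimate using refined decoupling and multilinear Kakeya.

### What is new

Only the proof is new. It has two ingredients that I have not seen used in this way.

1. **A mixed norm in every direction.** We estimate the $L^p$ norm along the lines parallel to a space-time direction $e$, followed by the $L^2$ norm across those lines, for all $e$ at once. Parabolic rescaling preserves this family of norms and gains exactly the required power. Jensen's inequality lets us insert local $L^p$ averages at no cost. This replaces both the multiscale decomposition of [B1] and the fractal induction of [DZ].

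2. **Loomis–Whitney applied to $|F|^2$.** If the spectrum of $F$ lies near a small cap, then $|F|^2$ is nonnegative and its spectrum lies in a thin cone around a hyperplane. Averaging preserves both properties. This gives the multilinear estimate in a few lines (Lemma 3), without decomposing into tubes.

Several ideas are borrowed, although every step is proved here. Iterating Loomis–Whitney over scales is Guth's idea [G], adapted to restriction by Bejenaru [Be]. Examining the spectrum of $|F|^2$ is familiar from the high–low method [GMW]. The broad–narrow dichotomy is from [BG], and Proposition 5 is Bourgain's early decoupling inequality [B2]. Treating the narrow part by lower-dimensional decoupling and rescaling follows [DZ]. Mixed norms in the time direction are studied in [LRV].

Sections 2–6 prove Theorem 1. Section 7 is independent and proves the following known result [B3, LR]. It contains the necessary condition $s\ge\frac{n-2}{2n}$ of [B1].

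**Theorem 2.** *If $0\le s<\frac n{2(n+1)}$, there are $f\in H^s(\mathbb R^n)$ and a sequence $t_m\to0$ such that $\limsup_m|e^{it_m\Delta}f(x)|=\infty$ for almost every $x\in[1,2]^n$.*

## 2. Conventions

The *spectrum* $\operatorname{spec}F$ is the support of $\hat F$. The exponent $p$ is always finite. Constants may depend on $n$, on $p$, and on the number $A$ of Section 4. Any other dependence is shown by subscripts.

We use two classical inequalities.

* **Bernstein.** If $\operatorname{spec}F\subset B(0,\rho)\subset\mathbb R^d$ and $1\le a\le b\le\infty$, then $\|F\|_b\lesssim\rho^{d/a-d/b}\|F\|_a$.
* **Loomis–Whitney** [LW], which follows by repeated use of Hölder's inequality. If $h_j\ge0$ on $[0,1]^d$ does not depend on the $j$-th variable, then
$$\int\prod_{j=1}^d h_j^{1/(d-1)}\le\prod_{j=1}^d\Big(\int h_j\Big)^{1/(d-1)}.$$

In each $\mathbb R^d$ with $d\le n+1$, fix an even function $\psi\approx(1+|z|)^{-n-2}$ with spectrum in the unit ball. For example, convolve $(1+|z|)^{-n-2}$ with $|\phi|^2$, where $\phi\neq0$ is an even Schwartz function with spectrum in $B(0,\frac12)$. Put
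$$\psi_{z,r}(y)=\psi\Big(\frac{y-z}r\Big),\qquad w_{p,r}(y)=r^{-d}\psi(y/r)^p,\qquad [F]_{p,r}=(|F|^p*w_{p,r})^{1/p}.$$
Thus $[F]_{p,r}(z)=r^{-d/p}\|F\psi_{z,r}\|_p$ is an $L^p$ average of $F$ at scale $r$ around $z$.

For an invertible linear map $T$, write $T_*w=|\det T|^{-1}w\circ T^{-1}$. If $\|T\|\le4\rho$ and $|\det T|\ge\rho^{n+2}$ for some $0<\rho\le1$, then
$$(T_*w_{p,r})*w_{p,r}\lesssim w_{p,r}.\tag{1}$$
To see this, scale to $r=1$. Both factors have bounded integral and are $O(|z|^{-p(n+2)})$, and the second is bounded. In the convolution at $z$, one of the two arguments has length at least $|z|/2$, which gives (1). In particular, $w_{p,r'}*w_{p,r}\lesssim w_{p,r}$ when $r'\le r$.

## 3. The multilinear estimate

**Lemma 3.** *Let $2\le d\le n+1$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $R\ge1$ and $g_1,\dots,g_d\ge0$ are integrable on $\mathbb R^d$ with*
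$$\operatorname{spec}g_j\subset\{\zeta:\ |\zeta|\le R,\ |\zeta_j|\le\delta|\zeta|+1\},$$
*then*
$$\int\prod_j g_j^{1/(d-1)}\lesssim_\varepsilon R^\varepsilon\prod_j\Big(\int g_j\Big)^{1/(d-1)}.$$

*Proof.* For a given $\delta\in(0,1)$, let $M(R)$ be the best constant in front of the product on the right. By Hölder and Bernstein, $M$ is bounded on $[1,1/\delta]$.

Let $R\ge1/\delta$ and $r=1/(\delta R)$. Then $|\zeta_j|\le2/r$ on $\operatorname{spec}g_j$. Hence $g_j(z)=\int g_j(z-r\sigma e_j)\kappa(\sigma)\,d\sigma$, where $\kappa$ is a fixed Schwartz function with $\hat\kappa=1$ on $[-2,2]$. For $y\in[0,1]^d$ it follows that
$$g_j(z+ry)\lesssim h_j(y):=\int g_j\big(z+r(y-y_je_j)+r\sigma e_j\big)(1+|\sigma|)^{-n-2}\,d\sigma .$$
The function $h_j$ does not depend on $y_j$, and $\int_{[0,1]^d}h_j\lesssim g_j*w_{1,r}(z)$. Apply Loomis–Whitney in $y$ and integrate in $z$:
$$\int\prod_j g_j^{1/(d-1)}\lesssim\int\prod_j(g_j*w_{1,r})^{1/(d-1)}.$$

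The functions $g_j*w_{1,r}$ satisfy the hypotheses with $\delta R$ in place of $R$, and their integrals are comparable to those of the $g_j$. So $M(R)\le C_0M(\delta R)$, with $C_0$ independent of $\delta$. Choose $\delta$ so that $C_0\le\delta^{-\varepsilon}$, and iterate. ∎

## 4. The broad–narrow inequality

Let $0\le k\le n$ and fix $A\ge1$. For $c\in\mathbb R^k$ and $K\ge1$, let
$$\theta(c,K)=\{(\xi,\tau)\in\mathbb R^k\times\mathbb R:\ |\xi-c|\le A/K,\ |\tau-|\xi|^2|\le A/K^2\}.$$
A *$K$-sum* on $\mathbb R^{k+1}$ is a sum $F=\sum_cF_c$ in which:

* the *centres* $c$ form a $1/K$-separated subset of the closed unit ball of $\mathbb R^k$;
* each $F_c$ lies in $L^2$ and has spectrum in $\theta(c,K)$.

For $p\ge2$, let $\mathrm{Dec}(k,p)$ be the statement that, for every $A$ and every $\varepsilon>0$, all $K$-sums on $\mathbb R^{k+1}$ satisfy
$$\|F\|_p\lesssim_\varepsilon K^\varepsilon\Big(\sum_c\|F_c\|_p^2\Big)^{1/2}.$$
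The statement $\mathrm{Dec}(0,p)$ is trivially true, since there is only one centre.

**Rescaling.** Given $b\in\mathbb R^k$ and $1\le L\le K$, define $\tilde G$ from $G$ by
$$G(x,t)=e^{i(x\cdot b+t|b|^2)}\,\tilde G(T(x,t)),\qquad T(x,t)=\Big(\frac{x+2tb}L,\frac t{L^2}\Big).\tag{2}$$
On the Fourier side, this replaces $\xi$ by $L(\xi-b)$ and multiplies $\tau-|\xi|^2$ by $L^2$. So it takes $\theta(c,K)$ to $\theta(L(c-b),K/L)$, with the same $A$.

**Grouping.** Let $k\ge1$ and $2\le L\le K$. Fix a maximal $1/L$-separated set of points $b$ in the closed unit ball. Given a $K$-sum $F$, assign each centre to some $b$ within distance $1/L$. Let $G_b$ be the sum of the $F_c$ whose centres are assigned to $b$. Then $F=\sum_bG_b$, and (2) turns $G_b$ into a $K/L$-sum $\tilde G_b$.

Call $(b_0,\dots,b_k)$ *transverse* if no affine hyperplane of $\mathbb R^k$ meets all the closed balls $\bar B(b_j,1/L)$. Define
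$$\mathrm{Br}(z)=\max_{(b_0,\dots,b_k)\text{ transverse}}\ \min_j\,[G_{b_j}]_{2,L^2}(z),$$
with $\mathrm{Br}=0$ if there is no transverse tuple.

**Lemma 4.** *Let $\varepsilon>0$, $R=K^2$ and $q=2(k+1)/k$. Let $\chi_R$ be the indicator function of $B(0,R)\subset\mathbb R^{k+1}$ divided by its volume. The following hold pointwise.*

*(a) If $\mathrm{Dec}(k-1,p)$ holds, then*
$$[F]_{p,L^2}\le C_\varepsilon L^\varepsilon\Big(\sum_b[G_b]_{p,L^2}^2\Big)^{1/2}+C_L\,\mathrm{Br}.$$

*(b)*
$$(\mathrm{Br}^q*\chi_R)^{1/q}\le C_{L,\varepsilon}K^\varepsilon\Big(\sum_c|F_c|^2*w_{2,R}\Big)^{1/2}.$$

*Proof of (a).* Fix $z$ and let $S=\{b:[G_b]_{2,L^2}(z)>\mathrm{Br}(z)\}$. Bernstein's inequality gives $[G_b]_{p,L^2}\le C_L[G_b]_{2,L^2}$. So the terms with $b\notin S$ contribute at most $C_L\mathrm{Br}(z)$.

We claim that $S$ lies within distance $(k+1)/L$ of a hyperplane $\Pi$. If $S$ is not contained in a hyperplane, choose $b_0,\dots,b_k\in S$ spanning a simplex of maximal volume. By the definition of $S$, this tuple is not transverse, so some hyperplane $\Pi$ is within $1/L$ of each $b_j$. By maximality, every $b\in S$ is an affine combination of the $b_j$ with coefficients in $[-1,1]$. This proves the claim.

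The functions $U_b=G_b\psi_{z,L^2}$, $b\in S$, form an $L$-sum, with $A$ replaced by a constant depending only on $A$. It remains to show that
$$\Big\|\sum_{b\in S}U_b\Big\|_p\lesssim_\varepsilon L^\varepsilon\Big(\sum_{b\in S}\|U_b\|_p^2\Big)^{1/2}.$$

Rotate so that $\Pi=\{\xi_k=h\}$, and write $b=(b',b_k)$, so that $|b'|\le1$. Apply (2) with centre $he_k$ and scale $1$. This preserves $L^p$ norms and the points $b'$, and reduces us to $h=0$. Now $\xi_k^2=O(L^{-2})$ on the spectrum of each $U_b$. So for fixed $x_k$, the slice of $U_b$ has spectrum in $\theta(b',L)\subset\mathbb R^k$, after another bounded increase of $A$.

Since $S$ is $1/L$-separated and lies in a slab of width $O(1/L)$, it splits into $O(1)$ subsets on each of which the points $b'$ are $1/L$-separated. For each subset, apply $\mathrm{Dec}(k-1,p)$ to every slice. Then take the $L^p$ norm in $x_k$ and use Minkowski's inequality.

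*Proof of (b).* There are $O_L(1)$ transverse tuples, so we may fix one. Any points $c_j\in\bar B(b_j,1/L)$, $0\le j\le k$, are affinely independent. By compactness, the matrix $V$ with rows $v_j=(-2c_j,1)$ therefore satisfies $\|V^{-1}\|\le C_L$. Take $\delta$ from Lemma 3 with $d=k+1$, and put $\eta=\delta/(3C_L)$.

Split the centres assigned to $b_j$ into $O_\eta(1)$ groups of diameter at most $\eta$. By the triangle inequality, it suffices to prove (b) with $\mathrm{Br}$ replaced by $\min_j[H_j]_{2,L^2}$, where $H_j$ is the sum of the $F_c$ over one group belonging to $b_j$. Let $c_j$ be a centre in that group. Fix $z$ and put
$$g_j=\psi_{z,R}^2\cdot\big(|H_j|^2*w_{2,L^2}\big)\ge0.$$

The spectrum of $g_j$ lies within $2/R$ of $\operatorname{spec}H_j-\operatorname{spec}H_j$. For $(\xi,\tau),(\xi',\tau')\in\operatorname{spec}H_j$ we have
$$v_j\cdot(\xi-\xi',\tau-\tau')=(\xi+\xi'-2c_j)\cdot(\xi-\xi')+O(1/R),$$
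and $|\xi+\xi'-2c_j|\le2\eta+2A/K\le3\eta+A^2/(\eta R)$. Hence, for some $C_\eta\ge1$,
$$|\zeta|\lesssim1\quad\text{and}\quad|v_j\cdot\zeta|\le3\eta|\zeta|+C_\eta/R\qquad\text{on }\operatorname{spec}g_j.$$

In the variable $\tilde\zeta=(R/C_\eta)V\zeta$, these bounds give $|\tilde\zeta|\lesssim R$ and $|\tilde\zeta_j|\le\delta|\tilde\zeta|+1$. The dual change of variables has Jacobian $\approx_{L,\varepsilon}R^{k+1}$. So Lemma 3 yields
$$R^{-k-1}\int\prod_{j=0}^kg_j^{1/k}\lesssim_{L,\varepsilon}R^\varepsilon\prod_{j=0}^k\Big(R^{-k-1}\int g_j\Big)^{1/k}.$$

The left side is at least a constant times the average of $\min_j[H_j]_{2,L^2}^q$ over $B(z,R)$. On the right,
$$R^{-k-1}\int g_j=|H_j|^2*w_{2,L^2}*w_{2,R}(z)\lesssim[H_j]_{2,R}^2(z)\lesssim\sum_c[F_c]_{2,R}^2(z).$$
The first inequality is (1). The second is Plancherel's theorem, since the spectra of the functions $F_c\psi_{z,R}$ have bounded overlap. Taking $q$-th roots proves (b). ∎

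## 5. Iteration

We first take $L^p$ norms in Lemma 4.

**Proposition 5.** *$\mathrm{Dec}(k,p)$ holds for $1\le k\le n$ and $2\le p\le2(k+1)/k$.*

*Proof.* By induction on $k$ we may assume $\mathrm{Dec}(k-1,p)$. Fix $A$, and let $D(K)$ be the best constant in $\|F\|_p\le D(K)(\sum_c\|F_c\|_p^2)^{1/2}$ for $K$-sums.

Since $p\le q$, Hölder's inequality, Lemma 4(b) and Young's inequality in $L^{p/2}$ give
$$\|\mathrm{Br}\|_p\le\|(\mathrm{Br}^q*\chi_R)^{1/q}\|_p\lesssim_{L,\varepsilon}K^\varepsilon\Big(\sum_c\|F_c\|_p^2\Big)^{1/2}.$$
Take $L^p$ norms in Lemma 4(a), using Minkowski's inequality and $\|[G]_{p,r}\|_p\approx\|G\|_p$. Rescaling each $G_b$ gives
$$D(K)\le C_\varepsilon L^\varepsilon D(K/L)+C_{L,\varepsilon}K^\varepsilon\qquad(K\ge L).\tag{3}$$

Fix $L$ with $L^\varepsilon\ge2C_\varepsilon$. Then $a(K)=K^{-2\varepsilon}D(K)$ satisfies $a(K)\le\frac12a(K/L)+C_{L,\varepsilon}$. By Cauchy–Schwarz, $a$ is bounded on $[1,L]$. So it is bounded on $[1,\infty)$. ∎

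We now repeat this argument with a different norm. For a unit vector $e\in\mathbb R^{n+1}$ and $p\ge2$, put
$$\|h\|_{e,p}^2=\int_{e^\perp}\Big(\int_{\mathbb R}|h(y+\sigma e)|^p\,d\sigma\Big)^{2/p}dy,\qquad\gamma=\frac12-\frac1p .$$
This norm is translation invariant. It has three further properties.

**Averaging increases the norm.** For every probability density $w$,
$$\|h\|_{e,p}\le\|(|h|^p*w)^{1/p}\|_{e,p}.\tag{4}$$
Indeed, let $X(z)=\int|h(z+\sigma e)|^p\,d\sigma$. Jensen's inequality gives $X^{2/p}*w\le(X*w)^{2/p}$. Integrating over $e^\perp$ gives (4).

**Minkowski's inequality.** The map $\Phi\mapsto\||\Phi|^{1/2}\|_{e,p}^2$ is the norm of $L^1(e^\perp;L^{p/2})$. Hence, for $\Phi\ge0$,
$$\Big\|\Big(\sum_b|h_b|^2\Big)^{1/2}\Big\|_{e,p}^2\le\sum_b\|h_b\|_{e,p}^2,\qquad\|(\Phi*w_{2,r})^{1/2}\|_{e,p}\lesssim r^{\frac1p-\frac12}\|\Phi\|_1^{1/2}.\tag{5}$$
The second bound uses $\|w_{2,r}^{1/2}\|_{e,p}\approx r^{1/p-1/2}$.

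**Change of variables.** If $T$ is linear and invertible and $e'=Te/|Te|$, then
$$\|h\circ T\|_{e,p}=|\det T|^{-1/2}\,|Te|^{\gamma}\,\|h\|_{e',p}.\tag{6}$$
Indeed, $T$ multiplies lengths along $e$ by $|Te|$, and the induced map $\mathbb R^{n+1}/\mathbb Re\to\mathbb R^{n+1}/\mathbb Re'$ has Jacobian $|\det T|/|Te|$.

**Proposition 6.** *Suppose that $\frac1{2(n+1)}\le\gamma\le\frac1{n+1}$ and that $\mathrm{Dec}(n-1,p)$ holds. Then, for every $K$-sum $F$ on $\mathbb R^{n+1}$, every unit vector $e$ and every $\varepsilon>0$,*
$$\|F\|_{e,p}\lesssim_\varepsilon K^{\varepsilon-\gamma}\,\nu(F),\qquad\text{where }\ \nu(F)=\Big(\sum_c\|F_c\|_2^2\Big)^{1/2}.$$

*Proof.* Let $L\ge2$, to be chosen below. Write $w=w_{p,L^2}$ and $[F]=[F]_{p,L^2}$. Let $E(K)$ be the best constant such that
$$\|[F]\|_{e,p}\le E(K)K^{-\gamma}\nu(F)$$
for all $K$-sums $F$ and all directions $e$. By (4), it suffices to bound $E(K)$. Bernstein's inequality gives $[F]\le C_L[F]_{2,L^2}$, and $\|F\|_2\lesssim\nu(F)$. So (5) shows that $E$ is bounded on $[1,L]$.

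For $K\ge L$, we estimate the two terms of Lemma 4(a), with $k=n$.

*The broad term.* The lower bound on $\gamma$ says that $p\ge q=2(n+1)/n$. The function $\mathrm{Br}$ changes by at most a constant factor over unit distances, because $w_{2,L^2}$ does. So on every line its $L^p$ norm is at most a constant times its $L^q$ norm. Now apply (4), Lemma 4(b) and (5), with exponent $q$:
$$\|\mathrm{Br}\|_{e,p}\lesssim\|(\mathrm{Br}^q*\chi_R)^{1/q}\|_{e,q}\lesssim_{L,\varepsilon}K^{\varepsilon-\frac1{n+1}}\nu(F)\le K^{\varepsilon-\gamma}\nu(F).$$

*The narrow term.* Fix $b$ and let $T$ be as in (2). Then $\|T\|\le4/L$ and $\det T=L^{-n-2}$. Also
$$[G_b]=(|\tilde G_b|^p*T_*w)^{1/p}\circ T,\qquad\nu(G_b)=|\det T|^{-1/2}\nu(\tilde G_b).$$
By (4) and then (1),
$$\|(|\tilde G_b|^p*T_*w)^{1/p}\|_{e',p}\lesssim\|(|\tilde G_b|^p*T_*w*w)^{1/p}\|_{e',p}\lesssim\|[\tilde G_b]\|_{e',p},$$
with constants independent of $L$. Since $\tilde G_b$ is a $K/L$-sum and $|Te|\le4/L$, formula (6) gives
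$$\|[G_b]\|_{e,p}\lesssim L^{-\gamma}E(K/L)(K/L)^{-\gamma}\nu(G_b)=E(K/L)K^{-\gamma}\nu(G_b).$$

Finally, $\sum_b\nu(G_b)^2=\nu(F)^2$. So Lemma 4(a) and (5) show that $E$ satisfies the recursion (3), with $C_\varepsilon$ independent of $L$. Choosing $L$ as before gives $E(K)\lesssim_\varepsilon K^{2\varepsilon}$. ∎

## 6. Proof of Theorem 1

Let $p$ satisfy the hypotheses of Proposition 6. Suppose first that $\hat f$ is supported in $\{\frac12\le|\xi|\le1\}$. For $R=K^2\ge1$, put
$$u(x,t)=e^{it\Delta}f(x),\qquad F(x,t)=\psi(x/R)\,u(x,t).$$

We need the classical local smoothing estimate [S, V]
$$\|F\|_{L^2(\mathbb R^{n+1})}^2\lesssim R\|f\|_2^2.\tag{7}$$
To prove it, split $\hat f$ into $2n$ pieces, on each of which some coordinate $\xi_i$ has constant sign and $|\xi_i|\gtrsim1$. For one such piece, replace the variable $\xi_i$ by $\tau=|\xi|^2$. The Jacobian is comparable to $1$. Plancherel's theorem then bounds the integral of $|u|^2$ over each space-time hyperplane $x_i=\text{const}$ by $C\|f\|_2^2$. Since $\psi(x/R)^2\lesssim(1+|x_i|/R)^{-2}$, integration in $x_i$ gives (7).

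On $\operatorname{spec}F$ we have $|\xi|\le1+1/R$ and $|\tau-|\xi|^2|\le3/R$. Take a maximal $1/K$-separated subset of the closed unit ball, and partition $\hat F$ according to which of its points is nearest to $\xi$. This writes $F$ as a $K$-sum with $A=3$ and $\nu(F)=\|F\|_2$.

Each function $F(x,\cdot)$ has spectrum in $[0,1]$. Apply Bernstein's inequality in $t$, then Proposition 6 with $e$ the time direction, then (7):
$$\Big\|\sup_t|u|\Big\|_{L^2(B(0,R))}\lesssim\|F\|_{e,p}\lesssim_\varepsilon R^{\frac{1-\gamma}2+\varepsilon}\|f\|_2.\tag{8}$$

Now let $f\in H^s$ with $s>\frac{1-\gamma}2$. Write $f=\sum_{j\ge0}f_j$, where $\hat f_0$ is the restriction of $\hat f$ to $|\xi|\le1$ and, for $j\ge1$, $\hat f_j$ is its restriction to $2^{j-1}<|\xi|\le2^j$. We have $|e^{it\Delta}f_0|\lesssim\|f\|_2$. For $j\ge1$, rescale (8) with $R=2^j$. For small $\varepsilon$, summing gives
$$\sum_j\Big\|\sup_t|e^{it\Delta}f_j|\Big\|_{L^2(B(0,1))}\lesssim_s\|f\|_{H^s}.$$

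The same bound holds on every unit ball. So for almost every $x$, the series $\sum_je^{it\Delta}f_j(x)$ converges uniformly in $t$. Its sum is continuous in $t$, and for each $t$ it represents $e^{it\Delta}f$. With this standard choice of representative, the maximal estimate and almost everywhere convergence hold for $s>\frac{1-\gamma}2$.

It remains to choose $p$.

* If $n\ge2$, take $p=\frac{2n}{n-1}$. Proposition 5 gives $\mathrm{Dec}(n-1,p)$, and $\gamma=\frac1{2n}$ is in the required range. Then $\frac{1-\gamma}2=\frac12-\frac1{4n}$.
* If $n=1$, every finite $p\ge4$ is allowed, and $\frac{1-\gamma}2\to\frac14$ as $p\to\infty$.

This proves Theorem 1. ∎

**Remark.** For $k\ge1$, the Bourgain–Demeter theorem [BD] is, in our notation, the statement $\mathrm{Dec}(k,2(k+2)/k)$. If one quotes it in place of Proposition 5, then for $n\ge2$ Proposition 6 applies with $\gamma=\frac1{n+1}$. The same proof then gives the Du–Zhang range $s>\frac n{2(n+1)}$. Theorem 1 does not depend on this remark.

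## 7. Proof of Theorem 2

The example is that of Lucà and Rogers [LR]. We replace their ergodic lemma by an expansion in base $N$.

Let $\rho>0$ be a small constant depending on $n$, and let $N$ be a large integer. Put $\lambda=N^{2n+2}$ and $h=\lambda/N$. Let $\Omega$ be the set of $\xi$ of the form
$$\xi_i=h\big(a_i+\tfrac12N^{-i}\big)+\eta_i\quad(1\le i<n),\qquad\xi_n=-\lambda+\eta_n,$$
where $a_i\in\mathbb Z\cap[0,\rho N]$ and $\eta_i\in[0,\rho]$ for $i<n$, and $\eta_n\in[0,\rho\lambda^{1/2}]$. Let $\hat g=1_\Omega$. Then
$$|\Omega|\approx N^{n-1}\lambda^{1/2}=\lambda^{n/(n+1)},\qquad\|g\|_{H^s}\lesssim\lambda^s|\Omega|^{1/2}.$$

Fix $x\in[1,2]^n$. If the integer $j\ge0$ has base-$N$ digits $d_1,d_2,\dots$, read from the right, then $jN^{-i}\in d_i/N+[0,1/N)+\mathbb Z$. So we can choose the residue of $j$ modulo $N^{n-1}$ to ensure that
$$\operatorname{dist}\big(hx_i+2\pi jN^{-i},\,2\pi\mathbb Z\big)\le4\pi/N\qquad(1\le i<n).$$
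Within this residue class, choose $j$ so that $t=2\pi j/h^2$ satisfies
$$0\le t-\frac{x_n}{2\lambda}<\frac{2\pi N^{n-1}}{h^2}=2\pi\lambda^{-3/2}.$$
In particular, $0<t\lesssim1/\lambda$.

For $\xi\in\Omega$, the phase $x\cdot\xi+t|\xi|^2$ equals a quantity independent of $\xi$ plus
$$\sum_{i<n}\Big(a_i(hx_i+2\pi jN^{-i})+2\pi ja_i^2+\eta_i(x_i+2t\xi_i-t\eta_i)\Big)+\eta_n(x_n-2t\lambda)+t\eta_n^2 .$$
Every term lies in $2\pi\mathbb Z+O(\rho)$. If $\rho$ is small, it follows that
$$|e^{it\Delta}g(x)|\gtrsim|\Omega|\gtrsim\lambda^{\frac n{2(n+1)}-s}\|g\|_{H^s}.$$
As $x$ varies, the times used form a finite subset of $(0,C/\lambda]$.

The exponent of $\lambda$ is positive. Taking $N$ larger at each stage, we can therefore choose multiples $f_m$ of such functions $g$, and finite sets $\mathcal T_m\subset(0,1/m)$, with
$$\|f_m\|_{H^s}\le\frac{2^{-m}}{1+\sum_{l<m}\#\mathcal T_l},\qquad\max_{t\in\mathcal T_m}|e^{it\Delta}f_m|\ge m+\sum_{l<m}\|\hat f_l\|_1\quad\text{on }[1,2]^n.$$

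Let $f=\sum_mf_m\in H^s$, and put $r_m=\max_{t\in\mathcal T_m}|e^{it\Delta}\sum_{l>m}f_l|$. Then $\|r_m\|_2\le2^{-m}$, so $r_m\to0$ almost everywhere. Hence
$$\max_{t\in\mathcal T_m}|e^{it\Delta}f|\ge m-r_m\to\infty$$
almost everywhere on $[1,2]^n$. Enumerating $\bigcup_m\mathcal T_m$ gives the required sequence. ∎
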